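\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Id}{\operatorname{I}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pc}{\operatorname{Pc}}
\newcommand{\wf}[2]{\langle #1,#2\rangle_w}

\numberwithin{equation}{section}

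\begin{document}

\title[Mod-sets in extended affine Weyl groups]{A type-free description of mod-sets in \\ extended affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conjugacy classes in an extended affine Weyl group $L \rtimes W$ are governed by the mod-sets $(\Id - w)L$, where $w \in W$. When $L$ is the coroot lattice, Mili\'cevi\'c, Schwer, and Thomas showed that the rank of the mod-set is the reflection length of $w$, and they computed the Smith normal form of $\Id - w$ one type at a time. We prove a single formula for $L/(\Id - w)L$ which holds for every root datum, irreducible or not, and every $w \in W$. Choose any reduced reflection factorization of $w$, and take the quotient of $L$ by its coroots and the quotient of the dual lattice by its roots. The torsion of $L/(\Id - w)L$ is the direct sum of the torsion in these two quotients, except that $d$ pairs of summands $\Z/2\Z$ merge into summands $\Z/4\Z$. Here $d$ is the rank of an explicit matrix over $\F_2$. We also give a basis for every mod-set, characterize the elements which fill their move-sets in terms of quasi-Coxeter elements, and compute the index of every twisted mod-set.
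\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Carter~\cite{Carter} classified the conjugacy classes of finite Weyl groups by writing their elements as shortest possible products of reflections. Much of the later theory uses simple reflections instead, and centers on the elements of minimal length in a class. This approach was developed by Geck and Pfeiffer~\cite{GP} for finite Coxeter groups, by He and Nie~\cite{HeNie} for extended affine Weyl groups, and by Marquis~\cite{Marquis} for arbitrary Coxeter groups. More recently, Mili\'cevi\'c, Schwer, and Thomas~\cite{MST,MSTE} described whole conjugacy classes of affine Coxeter groups in terms of certain lattices, which they named mod-sets. They found the rank of these lattices by a uniform argument, and their finer structure by a separate computation in each type.

In this work, we show that the finer structure is uniform as well. Let $\Phi$ be a root system in an $n$-dimensional Euclidean space $V$, with Weyl group $W$. We allow $\Phi$ to be reducible, and we do not ask that it span $V$. Call a lattice $L \subset V$ of rank $n$, with dual lattice $L^*$, \emph{admissible} if
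\[
\Phi^\vee \subset L \qquad \text{and} \qquad \Phi \subset L^*.
\]
Such pairs $(\Phi,L)$ account for all reduced root data. The corresponding \emph{extended affine Weyl group} is $L \rtimes W$. The affine Coxeter groups arise when $\Phi$ spans $V$ and $L$ is the coroot lattice $R^\vee$.

The \emph{move-set} and the \emph{mod-set} of $w \in W$ are
\[
\Mov(w) = (\Id - w)V \qquad \text{and} \qquad \Mod_L(w) = (\Id - w)L.
\]
Writing $t^\lambda$ for the translation by $\lambda \in L$, it is shown in~\cite{MSTE} that the conjugacy class of $t^\lambda w$ equals
\[
\bigcup_{u \in W} t^{u(\lambda + \Mod_L(w))}\, uwu^{-1}.
\]
The class thus runs along translates of move-sets, but may skip some of their lattice points. We record this by the \emph{gap group}
\[
\Gap_L(w) = (\Mov(w) \cap L)/\Mod_L(w),
\]
which is the torsion subgroup of $L/\Mod_L(w)$. As in~\cite{MST}, the element $w$ \emph{fills its move-set} if this group is trivial. Our aim is to determine $\Gap_L(w)$ for all $\Phi$, $L$, and $w$.

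\subsection{Mod-sets and move-sets}

Fix a \emph{reduced reflection factorization}
\begin{equation}\label{eq:fact}
w = s_{\beta_1} \cdots s_{\beta_k}, \qquad \beta_i \in \Phi,
\end{equation}
that is, one in which $k$ is as small as possible. The integer $k$ is the \emph{reflection length} of $w$. Put
\[
\Lambda = \sum_{i=1}^k \Z\beta_i, \qquad \Lambda^\vee = \sum_{i=1}^k \Z\beta_i^\vee, \qquad \Gamma = \Tor(L^*/\Lambda), \qquad \Gamma^\vee = \Tor(L/\Lambda^\vee),
\]
where $\Tor$ denotes the torsion subgroup. All four groups can change with the factorization, and our results hold for every choice.

For affine Coxeter groups, Theorem~1.8 and Corollary~1.9 of~\cite{MST} say that the mod-set has rank $k$ and has finite index in $\Mov(w) \cap R^\vee$. Our first result computes this index. Equations and a basis for the mod-set are given in Proposition~\ref{prop:dual}.

\begin{thm}\label{thm:index}
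Let $L$ be admissible and let $w \in W$. Then
\[
\Mod_L(w) \subseteq \Lambda^\vee \subseteq \Mov(w) \cap L,
\]
and these inclusions give an exact sequence
\begin{equation}\label{eq:ses}
0 \longrightarrow \Hom(\Gamma,\Q/\Z) \longrightarrow \Gap_L(w) \longrightarrow \Gamma^\vee \longrightarrow 0.
\end{equation}
In particular, the index of $\Mod_L(w)$ in $\Mov(w) \cap L$ equals $|\Gamma|\,|\Gamma^\vee|$.
\end{thm}

Let $\Pc(w)$ be the parabolic closure of $w$, whose root system is $\Phi_w = \Phi \cap \Mov(w)$. The element $w$ is \emph{parabolic quasi-Coxeter} if the factors in some reduced reflection factorization of $w$ generate $\Pc(w)$. The following corollary replaces the separate filling criteria of~\cite{MST} by a single one.

\begin{corollary}\label{cor:fill}
Let $L$ be admissible and let $w \in W$.
\begin{enumerate}
\item The element $w$ fills its move-set if and only if $w$ is parabolic quasi-Coxeter and both $L/\Z\Phi_w^\vee$ and $L^*/\Z\Phi_w$ are torsion-free.
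\item Suppose $L = R^\vee$, let $P^\vee$ be the coweight lattice, and let $\Pc(w)$ be conjugate to the standard parabolic subgroup $W_J$. Then $w$ fills its move-set if and only if $w$ is parabolic quasi-Coxeter and the fundamental coweights $\omega_i^\vee$ with $i \notin J$ generate $P^\vee/R^\vee$.
\end{enumerate}
\end{corollary}

\noindent In types $E_8$, $F_4$, and $G_2$, the elements which fill their move-sets are therefore exactly the parabolic quasi-Coxeter elements.

\begin{example}
In type $C_2$ we have $R^\vee = \Z^2$, which is self-dual. For the short root $\beta = e_1 - e_2$, both $\beta$ and $\beta^\vee$ are primitive vectors, so $s_\beta$ fills its move-set. For the long root $\beta = 2e_2$, we get $\Gamma \cong \Z/2\Z$ and $\Gamma^\vee = 0$. This accounts for the gaps pictured in~\cite[Example~1.2]{MST}.
\end{example}

\subsection{Structure of mod-sets}

The sequence~\eqref{eq:ses} does not always split, and our main theorem measures exactly how far it is from splitting. Write $[k] = \{1,\dots,k\}$, and define
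\[
\cC = \Big\{ I \subseteq [k] \ \Big|\ \sum_{i \in I} \beta_i \in 2L^* \Big\}, \qquad
\cC^\vee = \Big\{ J \subseteq [k] \ \Big|\ \sum_{j \in J} \beta_j^\vee \in 2L \Big\}.
\]
These are vector spaces over $\F_2$ under symmetric difference. The \emph{defect} $d$ of the factorization~\eqref{eq:fact} is the rank of the bilinear pairing $b \colon \cC^\vee \times \cC \to \F_2$ given by
\begin{equation}\label{eq:b}
b(J,I) = |I \cap J| + \sum_{i \in I,\ j \in J,\ i<j} (\beta_j^\vee,\beta_i) \pmod 2.
\end{equation}

\begin{thm}[Main theorem]\label{thm:main}
Let $\Phi$ be any root system, let $L$ be any admissible lattice, and let $w \in W$. Then for every reduced reflection factorization of $w$,
\[
\big(L/\Mod_L(w)\big) \oplus (\Z/2\Z)^{2d} \ \cong\ \Z^{n-k} \oplus \Gamma \oplus \Gamma^\vee \oplus (\Z/4\Z)^d.
\]
\end{thm}

\noindent In other words, to find $\Gap_L(w)$ we write $\Gamma \oplus \Gamma^\vee$ as a sum of cyclic groups of prime power order, and replace $2d$ summands $\Z/2\Z$ by $d$ summands $\Z/4\Z$. No other summand changes. This determines the Smith normal form of $\Id - w$ on $L$.

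\begin{example}\label{eg:B3}
In type $B_3$, let $L = R^\vee$ be the lattice of integer vectors with even coordinate sum, and take $(\beta_1,\beta_2,\beta_3) = (e_1,\ e_2 - e_3,\ e_3)$. Then $\Gamma \cong \Gamma^\vee \cong \Z/2\Z$. The nonzero elements of $\cC$ and $\cC^\vee$ are $I = \{1,2\}$ and $J = \{1,3\}$, and $b(J,I) = 1 + 0 - 2$ is odd. So $d = 1$ and $\Gap_L(w) \cong \Z/4\Z$. We will see in Section~\ref{sec:BD} that every entry $4$ in the Smith normal forms of~\cite{MST} in types $B$ and $D$ comes about in this way.
\end{example}

We can also say where the defect comes from. The roots $\beta_1,\dots,\beta_k$ generate a root subsystem $\Psi$ of $\Phi$. Call an irreducible component of $\Psi$ \emph{even} if it has type $B_r$ or $C_r$ with $r \geq 2$, or type $D_r$ with $r \geq 4$, and $-1$ is not an eigenvalue of $w$ on its span. Proposition~\ref{prop:even} expresses $b$ as a sum of one standard pairing for each even component. It has the following consequence.

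\begin{corollary}\label{cor:split}
If $\Psi$ has no even component, then $\Gap_L(w) \cong \Gamma \oplus \Gamma^\vee$. This applies whenever the $\beta_i$ are the simple roots of a simply-laced subsystem of $\Phi$. In particular, if $\Phi$ is simply-laced and spans $V$, and $w$ is a Coxeter element, then for every lattice $R^\vee \subseteq L \subseteq P^\vee$,
\[
L/\Mod_L(w) \cong (L/R^\vee) \oplus (P^\vee/L).
\]
\end{corollary}

Our proofs use a non-symmetric bilinear form on $\Mov(w)$, due to Wall. Under this form, $\Lambda^\vee$ is dual to $\Lambda$ and $\Mod_L(w)$ is dual to $\Mov(w) \cap L^*$, which gives Theorem~\ref{thm:index}. The extension~\eqref{eq:ses} is then controlled by one pairing for each prime power $m$. For $m > 2$ we show, on each component of $\Psi$, that this pairing is congruent to $\binom{m+1}{2}$ times the inner product. The individual terms need not vanish, but their sum does, because $L$ and $L^*$ pair integrally. The only input to Theorem~\ref{thm:main} from the classification of root systems is the dichotomy in Lemma~\ref{lem:plates}.

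\begin{rmk}
Theorem~\ref{thm:main} applies to every split crystallographic group $L \rtimes H_0$ whose point group $H_0$ is generated by reflections. Indeed, for each reflection $s \in H_0$, let $\pm\alpha^\vee$ be the generators of $L \cap \Mov(s)$. Since $(v,\alpha)\alpha^\vee = v - sv \in L$ for all $v \in L$, we have $\alpha \in L^*$. The vectors $\pm\alpha$ thus form a root system for which $L$ is admissible.
\end{rmk}

\subsection{Discussion of related work}

The closest earlier work is~\cite{MST}, which treats irreducible $\Phi$ with $L = R^\vee$. There the Smith normal forms are proved by row and column operations in types $A$ and $C$, stated and illustrated by examples in types $B$ and $D$, and found by computer in the exceptional types. Herron and Thomas~\cite{HT} have since visualized the resulting conjugacy classes in dimensions $2$ and $3$.

The map $\Id - w$ identifies the group of components of the fixed set of $w$ on the torus $V/L$ with $\Gap_L(w)$. In this form, gap groups were studied by Niblo, Plymen, and Wright for all lattices of type $A_n$~\cite{NPWA} and in type $E_6$~\cite{NPWE}. Majda, Niblo, Plymen, and Wright~\cite{MNPW} have recently examined these fixed sets in the other classical types, including for the spin and half-spin groups. For Coxeter elements of simple groups, see also Meinrenken~\cite[Section~2]{Meinrenken}. We therefore do not claim that the individual groups in Sections~\ref{sec:AC}--\ref{sec:E} are new. To our knowledge, what is new is the uniform formula of Theorem~\ref{thm:main} and its validity for all root data. When $\Phi$ is reducible, $L$ need not be a direct sum of lattices for the components, and then $\Gap_L(w)$ need not be a direct sum of gap groups for the components (see Section~\ref{sec:reducible}).

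Several of our tools are borrowed. The form of Section~\ref{sec:wall} is from~\cite{Wall}, and the triangular formula in Lemma~\ref{lem:triangular} is classical for Coxeter elements (see~\cite{Howlett}). Reeder~\cite{Reeder} studied a symplectic form on the coinvariants of an elliptic element in the root lattice, and our use of evenness in Lemma~\ref{lem:vanish} is the same mechanism which makes that form alternating. Parabolic quasi-Coxeter elements were studied in~\cite{BGRW}. They were characterized through root and coroot lattices by Baumeister and Wegener~\cite{BW}, and through the determinant of $\Id - w$ on $\Mov(w)$ by Douvropoulos, Lewis, and Morales~\cite{DLM}. When $\Mov(w) = V$, the index in Theorem~\ref{thm:index} is $\det(\Id - w)$, and its value also follows from determinant identities of the kind used in~\cite{DLM}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} sets up notation and states the results which we quote. We prove Theorem~\ref{thm:index} and Corollary~\ref{cor:fill} in Section~\ref{sec:modMove}, and Theorem~\ref{thm:main} and Corollary~\ref{cor:split} in Section~\ref{sec:gap}. Section~\ref{sec:types} applies these results in particular types. In Section~\ref{sec:twisted}, we extend the index formula to elements twisted by a diagram automorphism.

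\section{Preliminaries}\label{sec:prelim}

We discuss root systems in Section~\ref{sec:roots}, move-sets in Section~\ref{sec:move}, and reflection factorizations in Section~\ref{sec:qc}.

\subsection{Roots, coroots, and lattices}\label{sec:roots}

All root systems are finite, reduced, and crystallographic. We write $(\cdot,\cdot)$ for the inner product on $V$, so that $\alpha^\vee = 2\alpha/(\alpha,\alpha)$ and $s_\alpha(v) = v - (v,\alpha)\alpha^\vee$. An admissible lattice is thus $W$-invariant. For an abelian group $G$, we put $G[m] = \{ g \in G \mid mg = 0\}$.

A root system has a root lattice $R$ and a coroot lattice $R^\vee$. Its weight lattice $P$ and coweight lattice $P^\vee$ are the duals of $R^\vee$ and $R$, respectively, inside the span of the roots. The finite groups $P/R$ and $P^\vee/R^\vee$ are dual to each other.

\begin{lemma}[Plates I--IX of~\cite{Bourbaki}]\label{lem:plates}
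For an irreducible root system, at least one of the following holds:
\begin{enumerate}
\item all roots have the same length and $P/R$ is cyclic; or
\item $2P \subseteq R$.
\end{enumerate}
\end{lemma}

\noindent More precisely, (1) holds in types $A_r$, $E_6$, $E_7$, $E_8$, and $D_r$ with $r$ odd. The group $P/R$ is trivial in types $F_4$ and $G_2$, has order $2$ in types $B_r$ and $C_r$, and is $(\Z/2\Z)^2$ in type $D_r$ with $r$ even.

\subsection{Move-sets and fix-sets}\label{sec:move}

For any orthogonal map $h$ of $V$, the \emph{fix-set} $\Fix(h) = \ker(\Id - h)$ and the move-set $\Mov(h) = (\Id - h)V$ are orthogonal complements. If $h$ preserves a lattice $L$ of rank $n$, we define $\Mod_L(h)$ and $\Gap_L(h)$ as in the introduction.

\begin{lemma}\label{lem:rank}
For such $h$ and $L$, the module $\Mod_L(h)$ has rank $\dim\Mov(h)$, the group $\Gap_L(h)$ is finite, and
\[
L/\Mod_L(h) \cong \Z^{\dim \Fix(h)} \oplus \Gap_L(h).
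\]
\end{lemma}

\begin{proof}
Since $L$ spans $V$, the discrete group $\Mod_L(h)$ spans $\Mov(h)$. So $\Mod_L(h)$ and $\Mov(h) \cap L$ are both lattices of full rank in $\Mov(h)$. The quotient $L/(\Mov(h) \cap L)$ embeds in $V/\Mov(h)$, so it is free, and its rank is $n - \dim\Mov(h)$.
\end{proof}

\noindent This elementary observation makes no use of reflections. It shows that the rank and finite-index statements of~\cite{MST} hold in all split crystallographic groups, a point left open in~\cite[Remark~1.13]{MST}.

\subsection{Reflection factorizations and quasi-Coxeter elements}\label{sec:qc}

For $w \in W$, the parabolic closure $\Pc(w)$ is the pointwise stabilizer of $\Fix(w)$. It is conjugate to a standard parabolic subgroup, and it is the Weyl group of $\Phi_w = \Phi \cap \Mov(w)$; see~\cite[Section~1.12]{Humphreys}. We will need the following two results.

\begin{thm}[Lemma 3 of~\cite{Carter}]\label{thm:Carter}
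A reflection factorization $s_{\beta_1} \cdots s_{\beta_k}$ in $W$ is reduced if and only if $\beta_1,\dots,\beta_k$ are linearly independent.
\end{thm}

\begin{thm}[Theorem 1.1 of~\cite{BW}]\label{thm:BW}
Let $\Phi'$ be a root subsystem of $\Phi$ and let $\beta_1,\dots,\beta_k \in \Phi'$. The reflections $s_{\beta_i}$ generate the Weyl group of $\Phi'$ if and only if $\sum \Z\beta_i = \Z\Phi'$ and $\sum \Z\beta_i^\vee = \Z(\Phi')^\vee$.
\end{thm}

\section{Mod-sets and move-sets}\label{sec:modMove}

We introduce the Wall form in Section~\ref{sec:wall}, and use it to describe the mod-set as a dual lattice in Section~\ref{sec:dual}. The filling criterion is deduced in Section~\ref{sec:filling}.

\subsection{The Wall form}\label{sec:wall}

Let $w$ be any orthogonal map of $V$. For $\lambda,\chi \in \Mov(w)$, define
\[
\wf{\lambda}{\chi} = (v,\chi), \qquad \text{where } (\Id - w)v = \lambda.
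\]
The vector $v$ is unique modulo $\Fix(w) = \Mov(w)^\perp$, so this is a well-defined bilinear form on $\Mov(w)$. It is nondegenerate, because $\wf{\lambda}{\cdot} = 0$ forces $v \in \Fix(w)$ and so $\lambda = 0$. Since $(v - wv, v - wv) = 2(v, v - wv)$, we have
\begin{equation}\label{eq:diag}
\wf{\lambda}{\lambda} = \tfrac12 (\lambda,\lambda) \qquad \text{for all } \lambda \in \Mov(w).
\end{equation}

From now until the end of Section~\ref{sec:gap}, we fix an admissible lattice $L$, an element $w \in W$, and a reduced reflection factorization~\eqref{eq:fact}. Define $\rho \colon V \to \R^k$ by $\rho(v) = ((v,\beta_i))_{i \in [k]}$. Let $U$ be the upper-triangular $k \times k$ integer matrix with
\[
U_{ii} = 1 \qquad \text{and} \qquad U_{ij} = (\beta_j^\vee,\beta_i) \quad \text{for } i<j.
\]

\begin{lemma}\label{lem:triangular}
For all $v \in V$, we have $(\Id - w)v = \sum_j a_j\beta_j^\vee$, where $a = U^{-1}\rho(v)$. Consequently:
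\begin{enumerate}
\item the roots $\beta_1,\dots,\beta_k$ form a basis of $\Mov(w)$; and
\item $\wf{\beta_j^\vee}{\beta_i} = U_{ij}$ for all $i,j$, so the Wall form restricts to a perfect pairing $\Lambda^\vee \times \Lambda \to \Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v_i = s_{\beta_{i+1}} \cdots s_{\beta_k}v$ for $0 \leq i \leq k$, and $a_i = (v_i,\beta_i)$ for $i \in [k]$. Then $v_{i-1} = v_i - a_i\beta_i^\vee$, and so $v_i = v - \sum_{j>i} a_j\beta_j^\vee$. For $i = 0$ this says that $(\Id - w)v = \sum_j a_j\beta_j^\vee$. For $i \geq 1$, pairing with $\beta_i$ gives
\[
a_i + \sum_{j>i} (\beta_j^\vee,\beta_i)\,a_j = (v,\beta_i),
\]
that is, $Ua = \rho(v)$.

By Theorem~\ref{thm:Carter} the $\beta_i$ are linearly independent, so $\rho$ is onto, and (1) follows. If $(\Id - w)v = \beta_j^\vee$, then $a$ is the $j$th standard basis vector, so $(v,\beta_i) = U_{ij}$. As $\det U = 1$, this proves (2).
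\end{proof}

\subsection{The mod-set as a dual lattice}\label{sec:dual}

Put $N = \Mov(w) \cap L^*$ and $N^\vee = \Mov(w) \cap L$. By Lemma~\ref{lem:triangular}(1), these contain $\Lambda$ and $\Lambda^\vee$, respectively, with finite index, and
\[
\Gamma = N/\Lambda, \qquad \Gamma^\vee = N^\vee/\Lambda^\vee.
\]

\begin{prop}\label{prop:dual}
With this notation:
\begin{enumerate}
\item $\Mod_L(w) = \{ \lambda \in \Mov(w) \mid \wf{\lambda}{\chi} \in \Z \text{ for all } \chi \in N \}$.
\item Let $\chi_1,\dots,\chi_k$ be a $\Z$-basis of $N$, and write $\beta_i = \sum_j M_{ij}\chi_j$. Then the columns of $U^{-1}M$ are the coordinates, with respect to $\beta_1^\vee,\dots,\beta_k^\vee$, of a $\Z$-basis of $\Mod_L(w)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\lambda = (\Id - w)v$ with $v \in L$, then $\wf{\lambda}{\chi} = (v,\chi) \in \Z$ for all $\chi \in N$. Conversely, suppose that $\wf{\lambda}{\cdot}$ is integral on $N$. As $L^*/N$ is torsion-free, $N$ is a direct summand of $L^*$. Hence there is a $v \in L$ with $(v,\chi) = \wf{\lambda}{\chi}$ for all $\chi \in N$. Since $N$ spans $\Mov(w)$ and the Wall form is nondegenerate, $\lambda = (\Id - w)v$. This proves (1).

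By (1), the vectors $\lambda_1,\dots,\lambda_k$ dual to $\chi_1,\dots,\chi_k$ under the Wall form are a basis of $\Mod_L(w)$. They satisfy $\wf{\lambda_j}{\beta_i} = M_{ij}$, so (2) follows from Lemma~\ref{lem:triangular}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
By Lemma~\ref{lem:triangular}(2) and Proposition~\ref{prop:dual}(1), the lattices $\Lambda^\vee$ and $\Mod_L(w)$ are the duals of $\Lambda$ and $N$ under the Wall form. As $\Lambda \subseteq N$ has index $|\Gamma|$, we get that $\Mod_L(w) \subseteq \Lambda^\vee$, also with index $|\Gamma|$. The map
\begin{equation}\label{eq:char}
\Lambda^\vee/\Mod_L(w) \longrightarrow \Hom(\Gamma,\Q/\Z), \qquad \lambda \longmapsto \wf{\lambda}{\cdot} \bmod \Z,
\end{equation}
is injective by Proposition~\ref{prop:dual}(1). Comparing orders, it is an isomorphism. The quotient of $\Gap_L(w) = N^\vee/\Mod_L(w)$ by $\Lambda^\vee/\Mod_L(w)$ is $\Gamma^\vee$, which gives~\eqref{eq:ses}.
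\end{proof}

\subsection{Filling}\label{sec:filling}

By Theorem~\ref{thm:index}, the element $w$ fills its move-set exactly when $\Gamma = \Gamma^\vee = 0$ for one reduced reflection factorization, and then the same holds for all of them.

\begin{proof}[Proof of Corollary~\ref{cor:fill}]
Each $\beta_i$ lies in $\Phi_w$, so
\[
\Lambda \subseteq \Z\Phi_w \subseteq N \qquad \text{and} \qquad \Lambda^\vee \subseteq \Z\Phi_w^\vee \subseteq N^\vee.
\]
Filling occurs if and only if all four inclusions are equalities for some factorization. By Theorem~\ref{thm:BW}, the first inclusions of the two chains are both equalities if and only if the $s_{\beta_i}$ generate $\Pc(w)$. The second inclusions are equalities if and only if $L^*/\Z\Phi_w$ and $L/\Z\Phi_w^\vee$ are torsion-free. This proves (1).

For (2), we may conjugate $w$ so that $\Pc(w) = W_J$. Then $\Z\Phi_w^\vee$ is spanned by some of the simple coroots, so $R^\vee/\Z\Phi_w^\vee$ is torsion-free. The group $L^*/\Z\Phi_w$ is torsion-free if and only if the restriction map $R^\vee \to \Hom(\Z\Phi_w,\Z)$ is onto. Now the restriction map $P^\vee \to \Hom(\Z\Phi_w,\Z)$ is onto, and its kernel is spanned by the $\omega_i^\vee$ with $i \notin J$. So the condition is that $P^\vee = R^\vee + \sum_{i \notin J} \Z\omega_i^\vee$.
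\end{proof}

\section{The structure of gap groups}\label{sec:gap}

In Section~\ref{sec:pairings}, we reduce Theorem~\ref{thm:main} to the computation of a family of pairings. We split these over the components of $\Psi$ in Section~\ref{sec:components}, and finish the proof in Section~\ref{sec:proofMain}. Section~\ref{sec:even} then locates the defect.

\subsection{Pairings on torsion subgroups}\label{sec:pairings}

For $m \geq 1$, define
\[
\varepsilon_m \colon \Gamma^\vee[m] \times \Gamma[m] \to \Q/\Z, \qquad \varepsilon_m(\lambda,\chi) = m\wf{\lambda}{\chi} \bmod \Z,
\]
where $\lambda \in N^\vee$ and $\chi \in N$ are representatives, so that $m\lambda \in \Lambda^\vee$ and $m\chi \in \Lambda$. By Lemma~\ref{lem:triangular}(2), the number $m\wf{\lambda}{\chi}$ is an integer if $\lambda \in \Lambda^\vee$ or $\chi \in \Lambda$. So $\varepsilon_m$ is well defined. Let
\[
K_m = \{ \lambda \in \Gamma^\vee[m] \mid \varepsilon_m(\lambda,\chi) = 0 \text{ for all } \chi \in \Gamma[m] \}.
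\]

\begin{lemma}\label{lem:count}
For all $m \geq 1$, we have $|\Gap_L(w)[m]| = |\Gamma[m]| \cdot |K_m|$.
\end{lemma}

\begin{proof}
Write $\widehat\Gamma = \Hom(\Gamma,\Q/\Z)$. By~\eqref{eq:ses}, the map $\Gap_L(w)[m] \to \Gamma^\vee[m]$ has kernel $\widehat\Gamma[m]$, which has order $|\Gamma[m]|$. It remains to show that its image is $K_m$.

Let $\lambda \in N^\vee$ satisfy $m\lambda \in \Lambda^\vee$. The class of $\lambda$ is in the image if and only if $m(\lambda - \mu) \in \Mod_L(w)$ for some $\mu \in \Lambda^\vee$. By the isomorphism~\eqref{eq:char}, this means that the character $\wf{m\lambda}{\cdot}$ lies in $m\widehat\Gamma$. But $m\widehat\Gamma$ is the group of characters which vanish on $\Gamma[m]$.
\end{proof}

\begin{lemma}\label{lem:two}
The subgroup $K_2$ has index $2^d$ in $\Gamma^\vee[2]$.
\end{lemma}

\begin{proof}
The maps $J \mapsto \lambda_J = \frac12\sum_{j \in J}\beta_j^\vee$ and $I \mapsto \chi_I = \frac12\sum_{i \in I}\beta_i$ induce isomorphisms $\cC^\vee \to \Gamma^\vee[2]$ and $\cC \to \Gamma[2]$. By Lemma~\ref{lem:triangular}(2),
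\[
\varepsilon_2(\lambda_J,\chi_I) = \frac12 \sum_{i \in I,\ j \in J} U_{ij} = \frac12\, b(J,I) \quad \text{in } \Q/\Z.
\]
So $K_2$ corresponds to the left kernel of $b$, which has codimension $d$.
\end{proof}

\subsection{Splitting over components}\label{sec:components}

Join $i$ and $i'$ in $[k]$ whenever $(\beta_i,\beta_{i'}) \neq 0$, and let $X_1,\dots,X_c$ be the connected components of the resulting graph. For $j \in [c]$, let $V_j$ be the span of $\{\beta_i \mid i \in X_j\}$, and let $\Psi_j$ be the set of images of these roots under the group generated by their reflections. Then $\Psi_j$ is a root system spanning $V_j$. It is irreducible because $X_j$ is connected. The $\Psi_j$ are the components of the subsystem $\Psi$ from the introduction.

Write $R_j$, $R_j^\vee$, $P_j$, and $P_j^\vee$ for the four lattices of $\Psi_j$. The $\beta_i$ with $i \in X_j$ are a basis of $R_j$, and their coroots are a basis of $R_j^\vee$. So we have orthogonal decompositions
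\[
\Mov(w) = \bigoplus_j V_j, \qquad \Lambda = \bigoplus_j R_j, \qquad \Lambda^\vee = \bigoplus_j R_j^\vee.
\]
The map $\Id - w$ restricts to an automorphism of each $V_j$. Hence, writing $\lambda_j$ for the projection of a vector $\lambda$ to $V_j$,
\begin{equation}\label{eq:sum}
\wf{\lambda}{\chi} = \sum_j \wf{\lambda_j}{\chi_j} \qquad \text{and} \qquad (\lambda,\chi) = \sum_j (\lambda_j,\chi_j)
\end{equation}
for all $\lambda,\chi \in \Mov(w)$.

For each $j \in [c]$ and $m \geq 1$, define $f_{j,m} \colon (P_j^\vee/R_j^\vee)[m] \times (P_j/R_j)[m] \to \Q/\Z$ by
\[
f_{j,m}(x,y) = m\wf{x}{y} - \binom{m+1}{2}(x,y) \bmod \Z.
\]
If $x \in R_j^\vee$, then $\wf{x}{my}$ is an integer by Lemma~\ref{lem:triangular}(2), and $(x,y)$ is an integer since $y \in P_j$. The same argument applies if $y \in R_j$. So $f_{j,m}$ is well defined and biadditive.

\begin{lemma}\label{lem:local}
Let $\lambda \in N^\vee$ and $\chi \in N$ represent elements of $\Gamma^\vee[m]$ and $\Gamma[m]$. Then $\lambda_j$ and $\chi_j$ represent elements of $(P_j^\vee/R_j^\vee)[m]$ and $(P_j/R_j)[m]$, and
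\[
\varepsilon_m(\lambda,\chi) = \sum_{j=1}^c f_{j,m}(\lambda_j,\chi_j).
\]
\end{lemma}

\begin{proof}
For $\alpha \in \Psi_j$ we have $(\lambda_j,\alpha) = (\lambda,\alpha) \in \Z$, so $\lambda_j \in P_j^\vee$. Also $m\lambda \in \Lambda^\vee$ gives $m\lambda_j \in R_j^\vee$. The argument for $\chi_j$ is the same. By~\eqref{eq:sum}, the two sides of the claimed equation differ by $\binom{m+1}{2}(\lambda,\chi)$. This is an integer, as $\lambda \in L$ and $\chi \in L^*$.
\end{proof}

The next lemma is the key step, and it explains the choice of the coefficient $\binom{m+1}{2}$.

\begin{lemma}\label{lem:vanish}
Let $j \in [c]$.
\begin{enumerate}
\item If all roots of $\Psi_j$ have the same length and $P_j/R_j$ is cyclic, then $f_{j,m} = 0$ for all $m$.
\item If $2P_j \subseteq R_j$, then $f_{j,m} = 0$ whenever $m$ is odd or divisible by $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), there is a $\kappa > 0$ with $\alpha^\vee = \kappa\alpha$ for all $\alpha \in \Psi_j$. Thus $R_j^\vee = \kappa R_j$ and $P_j^\vee = \kappa P_j$. The form $\kappa(\cdot,\cdot)$ is integral on $R_j$ and satisfies $\kappa(\alpha,\alpha) = 2$ on roots, so $\kappa(z,z)$ is even for every $z \in R_j$.

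Let $y$ represent a generator of the cyclic group $(P_j/R_j)[m]$. Then $\kappa y$ represents a generator of $(P_j^\vee/R_j^\vee)[m]$, and it suffices to show that $f_{j,m}(\kappa y,y) = 0$. By~\eqref{eq:diag},
\[
m\wf{\kappa y}{y} - \binom{m+1}{2}(\kappa y,y) = \left( \frac m2 - \frac{m(m+1)}{2} \right)\kappa(y,y) = -\frac{\kappa}{2}(my,my).
\]
This is an integer, because $my \in R_j$.

For (2), duality gives $2P_j^\vee \subseteq R_j^\vee$ as well. If $m$ is odd, both groups on which $f_{j,m}$ is defined are trivial. If $4$ divides $m$, then $m\wf{x}{y} = \frac m4 \wf{2x}{2y}$ is an integer by Lemma~\ref{lem:triangular}(2). In this case $\binom{m+1}{2}$ is even and $(2x,y) \in \Z$, so the second term of $f_{j,m}$ is an integer too.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofMain}

By Lemmas~\ref{lem:rank} and~\ref{lem:triangular}(1), it is enough to show that the finite abelian groups
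\[
G = \Gap_L(w) \oplus (\Z/2\Z)^{2d} \qquad \text{and} \qquad G' = \Gamma \oplus \Gamma^\vee \oplus (\Z/4\Z)^d
\]
are isomorphic. A finite abelian group is determined by the orders of its $m$-torsion subgroups, as $m$ runs over the prime powers. So let $m$ be a prime power, and put $g_m = |\Gamma[m]| \cdot |\Gamma^\vee[m]|$.

If $m = 2$, then Lemmas~\ref{lem:count} and~\ref{lem:two} give
\[
|G[2]| = 2^{-d}g_2 \cdot 2^{2d} = 2^d g_2 = |G'[2]|.
\]

If $m > 2$, then $m$ is odd or divisible by $4$. By Lemmas~\ref{lem:plates} and~\ref{lem:vanish}, we have $f_{j,m} = 0$ for every $j$. So $\varepsilon_m = 0$ by Lemma~\ref{lem:local}, and $|\Gap_L(w)[m]| = g_m$ by Lemma~\ref{lem:count}. Therefore $|G[m]|$ and $|G'[m]|$ both equal $g_m$ when $m$ is odd, and both equal $4^d g_m$ when $4$ divides $m$.

Hence $G \cong G'$, and Theorem~\ref{thm:main} is proved. \qed

\subsection{Even components}\label{sec:even}

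We now compute the pairings $f_{j,2}$. A cycle of length $a$ of a signed permutation $w$ is \emph{negative} if $w^a e_i = -e_i$ for the indices $i$ in this cycle, and \emph{positive} otherwise. We call a vector \emph{half-integral} if all of its coordinates lie in $\frac12 + \Z$.

\begin{lemma}\label{lem:signed}
Let $w$ be a signed permutation, and let $i$ lie in a negative cycle of length $a$. Then $e_i \in \Mov(w)$, and $2\wf{e_i}{\chi} \equiv a/2 \pmod \Z$ for every half-integral $\chi \in \Mov(w)$.
\end{lemma}

\begin{proof}
The vector $v = e_i + we_i + \dots + w^{a-1}e_i$ satisfies $(\Id - w)v = 2e_i$. So $2\wf{e_i}{\chi} = (v,\chi)$, which is a sum of $a$ elements of $\frac12 + \Z$.
\end{proof}

\begin{prop}\label{prop:even}
If $\Psi_j$ is not even, then $f_{j,2} = 0$. If $\Psi_j$ is even, then its rank is even, and:
\begin{enumerate}
\item in types $B$ and $C$, the pairing $f_{j,2}$ is the unique nonzero pairing between two groups of order $2$; and
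\item in type $D$, after identifying roots with coroots, $f_{j,2}$ is the unique nonzero alternating form on $P_j/R_j \cong (\Z/2\Z)^2$.
\end{enumerate}
The defect $d$ is the rank of the pairing $(\lambda,\chi) \mapsto \sum f_{j,2}(\lambda_j,\chi_j)$ on $\Gamma^\vee[2] \times \Gamma[2]$, where the sum is over the even components.
\end{prop}

\begin{proof}
Let $r = \dim V_j$. The element $w$ fixes no nonzero vector of $V_j$. So if $r$ is odd, then $w$ has eigenvalue $-1$ on $V_j$, and $\Psi_j$ is not even. In types $A_r$, $E_r$, and $D_r$ with $r$ odd, we have $f_{j,2} = 0$ by Lemma~\ref{lem:vanish}(1). In types $F_4$ and $G_2$, the group $P_j/R_j$ is trivial.

This leaves types $B_r$, $C_r$, and $D_r$ with $r$ even. Rescaling $\Psi_j$ multiplies $P_j$ and $P_j^\vee$ by reciprocal factors and does not affect $f_{j,2}$, so we may use the standard coordinates on $V_j$. Then $w$ acts on $V_j$ as a signed permutation whose cycles are all negative. Put $h = (\frac12,\dots,\frac12)$. In type $B_r$, the group $P_j^\vee/R_j^\vee$ is generated by the common class of the vectors $e_i$, and $P_j/R_j$ is generated by $h$. In type $C_r$ these roles are exchanged. In type $D_r$, both groups are generated by these two classes.

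On the groups in question $2(x,y)$ is an integer, so $f_{j,2}(x,y) \equiv 2\wf{x}{y} - (x,y)$. By~\eqref{eq:diag}, the right-hand side is an alternating bilinear form on $V_j$. In all three types, $f_{j,2}$ is therefore determined by the value of this form at $(e_i,h)$. By Lemma~\ref{lem:signed}, this value is congruent to $(a-1)/2$, where $a$ is the length of the cycle containing $i$.

Since $f_{j,2}$ is well defined, this value modulo $\Z$ does not depend on $i$. So all cycle lengths have the same parity, and $f_{j,2} \neq 0$ exactly when they are all even. A negative cycle of length $a$ has characteristic polynomial $X^a + 1$, so this happens exactly when $-1$ is not an eigenvalue of $w$ on $V_j$. The last statement now follows from Lemmas~\ref{lem:two} and~\ref{lem:local}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:split}]
If no component is even, then $d = 0$ by Proposition~\ref{prop:even}, and we apply Theorem~\ref{thm:main}. A Coxeter element of type $D_r$ has negative cycles of lengths $r-1$ and $1$, and so has eigenvalue $-1$. This gives the second statement. For the third, we may take the $\beta_i$ to be the simple roots of $\Phi$. Then $\Gamma^\vee = L/R^\vee$, while $\Gamma = L^*/R$ is dual, and hence isomorphic, to $P^\vee/L$.
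\end{proof}

\section{Mod-sets in particular types}\label{sec:types}

In Sections~\ref{sec:AC} and~\ref{sec:BD}, we recover the Smith normal forms of~\cite{MST} in the classical types. Section~\ref{sec:E} gives examples in type $E_8$, and Section~\ref{sec:reducible} gives a reducible family in which the defect is unbounded. We describe only $\Gap_L(w)$, since the free rank is given by Lemma~\ref{lem:rank}.

In the classical types, we conjugate $w$ into \emph{standard form}. This means that the cycles of $w$ occupy consecutive blocks of coordinates, and that on a block $\{l+1,\dots,l+a\}$ we have $we_i = e_{i+1}$ for $i < l+a$, and $we_{l+a} = \pm e_{l+1}$. Let $\mu_1,\dots,\mu_p$ be the lengths of the positive cycles, and $\nu_1,\dots,\nu_q$ those of the negative cycles. On each block, $w$ is the product of the simple reflections of a subsystem. This subsystem has type $A$ for a positive block, and type $B$ or $C$ for a negative one. We use the resulting factorization, which is reduced by Theorem~\ref{thm:Carter}. The move-set consists of the vectors whose coordinates sum to zero on each positive block.

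\subsection{Types $A$ and $C$}\label{sec:AC}

In type $A_n$, let $[L:R^\vee] = e$ and $g = \gcd(\mu_1,\dots,\mu_p)$. Here $R = R^\vee$ and $P = P^\vee$, and $[L^*:R] = (n+1)/e$. The coordinates of a vector in $P$ are all congruent to one $\tau \in \frac{1}{n+1}\Z/\Z$, and $\tau$ determines its class in $P/R$. This class meets $\Mov(w)$ if and only if $\mu_i\tau = 0$ for all $i$, that is, $g\tau = 0$. Since $\Mov(w) \cap R = \Lambda$, the groups $\Gamma^\vee$ and $\Gamma$ are the $g$-torsion subgroups of the cyclic groups $L/R$ and $L^*/R$. By Corollary~\ref{cor:split},
\[
\Gap_L(w) \cong \Z/\gcd(g,e)\Z \ \oplus\ \Z/\gcd\big(g,\tfrac{n+1}{e}\big)\Z.
\]

In type $C_n$, we have $L = R^\vee = \Z^n = L^*$. Here $\Lambda^\vee = \Mov(w) \cap \Z^n$, and $\Lambda$ is its sublattice of vectors with even sum on each negative block. So $\Gamma^\vee = 0$ and $\Gap_L(w) \cong \Gamma \cong (\Z/2\Z)^q$.

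\subsection{Types $B$ and $D$}\label{sec:BD}

In types $B_n$ and $D_n$, the coroot lattice is the same lattice $L = \{ \lambda \in \Z^n \mid \sum \lambda_i \text{ is even} \}$. The Weyl group of type $D_n$ is contained in that of type $B_n$, so we can treat both by working in type $B_n$. Part (1) below proves Theorems~1.20 and~1.23 of~\cite{MST}. Part (2) describes the mod-set itself, including in the case $p,q \geq 1$, for which~\cite{MST} gives only examples. In this section, $\lambda_i$ is the $i$th coordinate of $\lambda$, and $\sigma_Y(\lambda)$ is the sum of the coordinates of $\lambda$ over a block $Y$.

\begin{prop}\label{prop:BD}
Let $w$ be a signed permutation in standard form.
\begin{enumerate}
\item The group $\Gap_L(w)$ is isomorphic to
\[
\begin{cases}
(\Z/2\Z)^{\max(q-1,0)} & \text{if some $\mu_i$ is odd,} \\
(\Z/2\Z)^{\max(q,1)} & \text{if all $\mu_i$ are even and all $\nu_j$ have the same parity,} \\
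(\Z/2\Z)^{q-2} \oplus \Z/4\Z & \text{if all $\mu_i$ are even and both parities occur among the $\nu_j$.}
\end{cases}
\]
\item A vector $\lambda \in \Z^n$ lies in $\Mod_L(w)$ if and only if $\sigma_Y(\lambda)$ is zero for each positive block $Y$ and even for each negative block $Y$, and, in case all $\mu_i$ are even,
\[
\sum_{i=1}^n i\lambda_i + \sum_Y |Y|\,\frac{\sigma_Y(\lambda)}{2} \equiv 0 \pmod 2.
\]
\end{enumerate}
\end{prop}

\begin{proof}
The lattice $\Lambda^\vee$ is defined in $\Z^n$ by the conditions on block sums in (2). So the sums over the negative blocks identify $\Gamma^\vee$ with the space of vectors $c \in \F_2^q$ such that $\sum c_j = 0$. We have $\Lambda = \Mov(w) \cap \Z^n$, and $L^*$ consists of the integral and the half-integral vectors. The move-set contains a half-integral vector if and only if all $\mu_i$ are even. If some $\mu_i$ is odd, then $\Gamma = 0$ and $\Mod_L(w) = \Lambda^\vee$, and both statements follow.

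Now let all $\mu_i$ be even. Then $\Gamma \cong \Z/2\Z$ is generated by a half-integral vector $\chi$. By Lemma~\ref{lem:signed}, we have $\varepsilon_2(c,\chi) = \frac12\sum c_j\nu_j$. So $d = 0$ if all $\nu_j$ have the same parity, and $d = 1$ otherwise. Theorem~\ref{thm:main} now gives (1).

For (2), let $\lambda \in \Lambda^\vee$. On each block $Y = \{l+1,\dots,l+a\}$, put $v_i = \lambda_{l+1} + \dots + \lambda_i - \sigma_Y(\lambda)/2$. Then $v \in \Z^n$ and $(\Id - w)v = \lambda$. By Proposition~\ref{prop:dual}(1), we have $\lambda \in \Mod_L(w)$ if and only if $(v,\chi) \in \Z$, that is, $\sum v_i$ is even. Since $\sigma_Y(\lambda)$ is even,
\[
\sum_{i \in Y} v_i = \sum_{i \in Y} (l+a+1-i)\lambda_i - a\,\frac{\sigma_Y(\lambda)}{2} \equiv \sum_{i \in Y} i\lambda_i + a\,\frac{\sigma_Y(\lambda)}{2} \pmod 2.
\]
Summing over the blocks completes the proof.
\end{proof}

\subsection{Exceptional types}\label{sec:E}

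In type $E_8$ we have $L = L^* = R^\vee$, and so $\Gamma = \Gamma^\vee$. The next two examples obtain by hand some of the groups computed by machine in~\cite[Section~8]{MST}.

\begin{example}
Delete from the extended Dynkin diagram of $E_8$ a node whose coefficient in the highest root is $m$. Let $w$ be the product of the reflections in the eight remaining roots. Then $\Gamma \cong \Z/m\Z$, so $\Gap_L(w) \cong (\Z/m\Z)^2$ by Corollary~\ref{cor:split}. The subsystems $A_7 \times A_1$, $A_4 \times A_4$, and $A_5 \times A_2 \times A_1$ give $m = 4$, $5$, and $6$, respectively.
\end{example}

\begin{example}
In the standard coordinates for $E_8$, let $w$ have negative cycles of lengths $4,2,1,1$. Then $|\Gap_L(w)| = \det(\Id - w) = 16$, so $|\Gamma| = 4$. Factor $w$ in the subsystem $D_6 \times A_1 \times A_1$, where $D_6$ occupies the first six coordinates. The root lattice of this subsystem has index $4$ in $L$, so it equals $\Lambda$, and by Theorem~\ref{thm:BW} the subsystem equals $\Psi$. The group $\Gamma$ is generated by $(\frac12,\dots,\frac12)$ and $e_1 + e_7$, so it projects isomorphically onto the group $P_j/R_j \cong (\Z/2\Z)^2$ of the component $D_6$. This is the only even component. Hence $d = 2$ by Proposition~\ref{prop:even}, and $\Gap_L(w) \cong (\Z/4\Z)^2$.
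\end{example}

\subsection{Reducible types}\label{sec:reducible}

Let $\Phi$ span $V$ and have $r$ components of type $B_2$ and $s$ components of type $A_1$. Then $P^\vee/R^\vee \cong \F_2^{r+s}$, and the admissible lattices $L$ correspond to the binary linear codes $C = L/R^\vee$. Let $C'$ and $C''$ be the subcodes of $C$ supported on the first $r$ and the last $s$ coordinates, respectively.

\begin{prop}\label{prop:codes}
If $w$ is a Coxeter element of $W$, then
\[
L/\Mod_L(w) \cong (\Z/2\Z)^{r+s-2d} \oplus (\Z/4\Z)^d, \qquad \text{where } d = \dim C - \dim C' - \dim C''.
\]
\end{prop}

\begin{proof}
Factor $w$ into simple reflections. Then $\Gamma^\vee = C$ and $\Gamma = C^\perp$. The even components are those of type $B_2$, on which $w$ is a quarter turn. By Proposition~\ref{prop:even}, the defect is the rank of the pairing $(x,y) \mapsto \sum_{i \leq r} x_iy_i$ on $C \times C^\perp$. A word $x \in C$ is in the left kernel if and only if $(x_1,\dots,x_r,0,\dots,0)$ lies in $(C^\perp)^\perp = C$. So the left kernel is $C' \oplus C''$, and we apply Theorem~\ref{thm:main}.
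\end{proof}

\noindent For instance, if $r = s$ and $C = \{(x,x) \mid x \in \F_2^r\}$, then $\Gap_L(w) \cong (\Z/4\Z)^r$. By contrast, the gap group of a Coxeter element of a single component has order $2$, for every admissible lattice.

\section{Twisted mod-sets}\label{sec:twisted}

For conjugacy classes twisted by a diagram automorphism, the element $w$ is replaced by an orthogonal map $\theta$ which preserves $\Phi$ and $L$, but need not lie in $W$. We conclude by extending Theorem~\ref{thm:index} to such maps.

\begin{thm}\label{thm:twisted}
Let $L$ be admissible, and let $\theta$ be an orthogonal map preserving $\Phi$ and $L$.
\begin{enumerate}
\item We can write $\theta = s_{\beta_1} \cdots s_{\beta_k}\delta$, where $\beta_i \in \Phi$, the map $\delta$ stabilizes a chamber of $W$, and
\[
\Mov(\theta) = \R\beta_1 \oplus \dots \oplus \R\beta_k \oplus \Mov(\delta).
\]
\item For any such expression, define $\Lambda^\vee$ and $\rho$ from the $\beta_i$ as before. Then there is an exact sequence
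\[
0 \longrightarrow \Z^k/\rho(L \cap \Fix(\delta)) \longrightarrow L/\Mod_L(\theta) \longrightarrow L/(\Mod_L(\delta) + \Lambda^\vee) \longrightarrow 0
\]
whose first term is finite. Hence
\[
|\Gap_L(\theta)| = \big[\Z^k : \rho(L \cap \Fix(\delta))\big] \cdot \big|\Tor\big(L/(\Mod_L(\delta) + \Lambda^\vee)\big)\big|.
\]
\end{enumerate}
\end{thm}

\begin{proof}
We prove (1) by induction on $\dim\Mov(\theta)$, adapting the argument of~\cite[Lemma~2]{Carter}. If $\Mov(\theta)$ contains no root, then $\Fix(\theta)$ lies in no reflecting hyperplane. So $\Fix(\theta)$ meets an open chamber, which $\theta$ then stabilizes, and we take $\delta = \theta$.

Otherwise, choose a root $\beta \in \Mov(\theta)$ and a vector $v$ with $(\Id - \theta)v = \beta^\vee$. By~\eqref{eq:diag} we have $(v,\beta) = 1$, and so $\theta v = s_\beta v$. Thus $s_\beta\theta$ fixes both $\Fix(\theta)$ and $v$, so $\Mov(s_\beta\theta)$ is contained in $\Mov(\theta)$ and does not contain $\beta$. As $\Mov(\theta) \subseteq \R\beta + \Mov(s_\beta\theta)$, we get $\Mov(\theta) = \R\beta \oplus \Mov(s_\beta\theta)$. We now apply the inductive hypothesis to $s_\beta\theta$.

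For (2), put $u = s_{\beta_1} \cdots s_{\beta_k}$. For $v \in L$ we have
\[
(\Id - \theta)v = (\Id - \delta)v + (\Id - u)\delta v,
\]
and the last term lies in $\Lambda^\vee$ by Lemma~\ref{lem:triangular}. Hence $\Mod_L(\theta) + \Lambda^\vee = \Mod_L(\delta) + \Lambda^\vee$. This gives the surjection in the sequence, with kernel $\Lambda^\vee/(\Lambda^\vee \cap \Mod_L(\theta))$.

Since $\Lambda^\vee \cap \Mov(\delta) = 0$, the same equation shows that $(\Id - \theta)v \in \Lambda^\vee$ if and only if $\delta v = v$. So $\Lambda^\vee \cap \Mod_L(\theta) = (\Id - u)(L \cap \Fix(\delta))$. By Lemma~\ref{lem:triangular}, the isomorphism $\Lambda^\vee \to \Z^k$ given by $\sum a_j\beta_j^\vee \mapsto Ua$ carries this subgroup onto $\rho(L \cap \Fix(\delta))$.

Finally, $L \cap \Fix(\delta)$ spans $\Fix(\delta)$, because $\delta$ preserves $L$. The $\beta_i$ are linearly independent modulo $\Mov(\delta) = \Fix(\delta)^\perp$, so $\rho(\Fix(\delta)) = \R^k$. The first term is therefore finite, and the formula follows by taking torsion subgroups.
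\end{proof}

\noindent When $L = R^\vee$, the map $\delta$ permutes the simple coroots of the chamber it stabilizes, so $\Mod_L(\delta)$ and $L \cap \Fix(\delta)$ can be read off from its orbits. Theorem~\ref{thm:twisted} gives the order of every twisted gap group, and so decides filling. We do not claim an analogue of Theorem~\ref{thm:main} for its isomorphism type.

\end{document}
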